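\documentclass[11pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\GD}{\Gamma_{\!D}}
\newcommand{\GN}{\Gamma_{\!N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\abs}[1]{\lvert#1\rvert}

\title{Measurements on disjoint sets: non-uniqueness in the isotropic Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In electrical impedance tomography the voltage may be applied on one part of the boundary while the current is recorded on another. Many uniqueness theorems are available when the two parts overlap. When they are a positive distance apart, it has been an open problem whether the data determine a smooth isotropic coefficient in a Euclidean domain with smooth connected boundary. We show that the answer is negative. For the unit ball in any dimension $d\geq 2$ and any two disjoint closed caps, a M\"obius transformation yields explicit potentials and conductivities with identical data, however narrow the band between the caps. In the plane, if the two parts lie in disjoint closed arcs of one boundary curve, then \emph{every} smooth potential and conductivity belongs to families of arbitrarily large dimension with the same data. Together with a theorem of Imanuvilov, Uhlmann and Yamamoto, this decides uniqueness of the potential for all pairs of open sets with disjoint closures on the boundary of a smooth simply connected planar domain.
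\end{abstract}

\section{Introduction}

In electrical impedance tomography (EIT) one applies voltages to the surface of a body, records the resulting currents, and tries to infer the conductivity inside. The sources and the receivers need not be in the same place. They may for instance sit on opposite sides of the body, so that only the transmitted current is seen. It is then natural to ask whether such measurements still determine the conductivity.

With access to the whole boundary the problem, posed by Calder\'on \cite{Cal}, has a positive answer \cite{SU,Nac,AP}. Much is also known when input and output use the same open subset of the boundary. Uniqueness then holds in the plane \cite{IUY10}, and in higher dimensions if the inaccessible part is flat or spherical \cite{Isa}; a recent preprint \cite{OAI} announces it for smooth Riemannian metrics and an arbitrary patch. For $d\geq3$, Kenig, Sj\"ostrand and Uhlmann \cite{KSU} allow two different subsets, which for a ball are slightly overlapping neighbourhoods of two complementary caps. Kenig and Salo \cite{KS13} relaxed the need for an overlap, but the two sets must still meet along their edges.

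To describe the data, let $\Omega\subset\R^d$, $d\geq 2$, be a bounded domain with smooth boundary and outward unit normal $\nu$. A \emph{conductivity} is a positive function $\gamma\in C^\infty(\overline\Omega)$. A real \emph{potential} $q\in C^\infty(\overline\Omega)$ is \emph{admissible} if $0$ is not a Dirichlet eigenvalue of $-\Delta+q$. The corresponding Dirichlet-to-Neumann (DN) maps are
\begin{align*}
 \Lambda(\gamma)f&=\gamma\partial_\nu u|_{\partial\Omega}, & \nabla\cdot(\gamma\nabla u)&=0 \text{ in }\Omega, & u|_{\partial\Omega}&=f,\\
 \Lambda_qf&=\partial_\nu u|_{\partial\Omega}, & (-\Delta+q)u&=0 \text{ in }\Omega, & u|_{\partial\Omega}&=f.
\end{align*}
Fix non-empty open sets $\GD,\GN\subset\partial\Omega$ with disjoint closures. We say that $q_1$ and $q_2$ have the \emph{same data} if
\begin{equation}\label{eq:data}
 \Lambda_{q_1}f=\Lambda_{q_2}f\quad\text{on }\GN,\qquad\text{for all } f\in C_c^\infty(\GD),
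\end{equation}
and we use the same term for conductivities. The two problems are linked by the Liouville transformation: with $w=\gamma^{1/2}$ the potential $q=\Delta w/w$ is admissible, and
\begin{equation}\label{eq:liouville}
 \Lambda(\gamma)f=w\Lambda_q(wf)-(w\partial_\nu w)f .
\end{equation}
The last term is zero on $\GN$ for $f\in C_c^\infty(\GD)$. Hence two conductivities that agree on $\GD\cup\GN$ have the same data exactly when their potentials do. In particular, one may change $w$ on the unused part of the boundary while keeping $q$ fixed. This is the gauge invariance found by Daud\'e, Kamran and Nicoleau \cite{DKN2}. We call two conductivities \emph{inequivalent} if their potentials differ, and only such pairs count as counterexamples below.

Whether \eqref{eq:data} implies $q_1=q_2$ is the Calder\'on problem with data on disjoint sets, one of the open problems discussed in the survey \cite{KS14}. Imanuvilov, Uhlmann and Yamamoto \cite{IUY11} proved uniqueness in simply connected planar domains when each set consists of two arcs and the four arcs alternate. For the wave equation, where all frequencies are available, there are positive results under a controllability condition \cite{LO}. The closest earlier work is \cite{DKN1,DKN2}, which gives counterexamples on Riemannian cylinders $[0,1]\times K$ with $\GD$ and $\GN$ on opposite ends. There the data see only the Dirichlet spectrum of a one-dimensional operator. Such cylinders have a disconnected boundary or corners, and the coefficients must be adapted to the product structure.

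In this paper we first consider the unit ball in any dimension, with $\GD$ and $\GN$ contained in two arbitrary disjoint closed caps. We construct one-parameter families of smooth potentials with the same data, and of inequivalent conductivities that equal $1$ on the whole sphere and are as close to $1$ as we like (Theorem~\ref{thm:ball}). So the uniqueness theorem of \cite{KSU} fails as soon as a band of any width is left between the caps. One of the counterexamples can be written down at once. For the caps $\{\pm x_d\geq\varepsilon\}$, the conductivities
\begin{equation}\label{eq:explicit}
 \gamma_\pm(x)=\Big(\frac{2}{1+\abs{x}^2}\Big)^{d-2}\beta\Big(\pm\frac{2x_d}{1+\abs{x}^2}\Big)
\end{equation}
are inequivalent and have the same data, whenever $\beta$ is smooth, positive, not even, and equal to $1$ outside a compact subset of $(-\varepsilon,\varepsilon)$. To our knowledge these are the first counterexamples beyond the gauge in a Euclidean domain of dimension $d\geq3$ with smooth connected boundary.

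We then turn to the plane, where no special form of the coefficient is needed. If $\GD$ and $\GN$ lie in disjoint closed arcs of one boundary curve, then every admissible potential can be deformed without changing its data, and its values at any finite set of interior points can be varied independently (Theorem~\ref{thm:plane}). The same deformation applies to every conductivity, including the constant one (Corollary~\ref{cor:cond}). On a simply connected domain it follows that either all potentials are determined or none is, according to whether the two sets interlace (Corollary~\ref{cor:dichotomy}).

The starting point is the method of Garde and Knudsen \cite{GK}. They studied the DN map of an off-centre inclusion by moving it to a concentric position with a M\"obius transformation, keeping track of the Jacobian weight, and separating variables; see \cite{GH} for higher dimensions, and \cite{Isa} for an earlier use of Kelvin transformations with partial data. We apply this normalization to the two \emph{measurement sets}. The ball becomes an infinite cylinder over a hemisphere, and the mechanism of \cite{DKN1} becomes available, with a Jost function in place of the Dirichlet spectrum. The planar deformation is modelled on the isospectral flows of Sturm--Liouville theory \cite{PT}, and its direction is an infinitesimal double Moutard transformation (cf.\ \cite{TT}).

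Throughout, $\B$ is the open unit ball of $\R^d$, $\mu=(d-2)/2$, and all functions are real. We often use Alessandrini's identity, a consequence of Green's formula:
\begin{equation}\label{eq:aless}
 \int_{\partial\Omega}h\,(\Lambda_{q_1}-\Lambda_{q_2})f\,dS=\int_\Omega(q_1-q_2)u_1u_2\,dx,
\end{equation}
where $(-\Delta+q_j)u_j=0$, $u_1|_{\partial\Omega}=f$ and $u_2|_{\partial\Omega}=h$.

Section~\ref{sec:mob} introduces the M\"obius coordinates and computes the difference of two DN maps in them. The counterexamples in the ball follow in Section~\ref{sec:ball}, and the planar results in Section~\ref{sec:plane}. Section~\ref{sec:conc} summarizes what is settled and what is not. Appendix~\ref{app:runge} contains a Runge property needed in Section~\ref{sec:plane}, and Appendix~\ref{app:nd} treats the Neumann-to-Dirichlet (ND) map.

\section{M\"obius transformation of the measurement sets}\label{sec:mob}

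In this section two disjoint caps are moved to a concentric position, and the Schr\"odinger equation is written in the resulting coordinates.

\subsection{M\"obius transformations of the unit ball}

A \emph{closed cap} is a set $\{x\in\partial\B: x\cdot n\geq c\}$ with $\abs{n}=1$ and $\abs{c}<1$. Let $\HH=\{y\in\R^d:y_d>0\}$. The following normalization is classical. Its main step is that of \cite[Proposition 2.1]{GK}, carried out in the boundary of $\HH$.

\begin{proposition}\label{prop:mob}
Let $\Sigma_-$ and $\Sigma_+$ be disjoint closed caps. There are $T>0$ and a M\"obius transformation $M$ of $\B$ onto $\HH$ such that
\[
 M(\Sigma_-)=\{y\in\partial\HH:\abs{y}\leq e^{-T}\},\qquad M(\Sigma_+)=\{y\in\partial\HH:\abs{y}\geq e^{T}\}\cup\{\infty\}.
\]
\end{proposition}

\begin{proof}
An inversion centred at the midpoint of $\Sigma_+$, followed by a similarity, takes $\B$ onto $\HH$ and $\Sigma_+$ onto $\{y\in\partial\HH:\abs{y}\geq1\}\cup\{\infty\}$. The image of $\Sigma_-$ is a closed ball in $\partial\HH$ with radius $R$ and centre $ce$, where $\abs{e}=1$, $c\geq0$ and $c+R<1$.

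Suppose that $c>0$. For $0<\rho<1$, the inversion in the sphere with centre $e/\rho$ and radius $(\rho^{-2}-1)^{1/2}$ preserves both $\HH$ and the unit ball. It commutes with the rotations about the line $\R e$, on which it acts by
\[
 se\mapsto m_\rho(s)e,\qquad m_\rho(s)=\frac{s-\rho}{\rho s-1}.
\]
The sum $m_\rho(c-R)+m_\rho(c+R)$ equals $-2c$ for $\rho=0$ and is positive for $\rho=c+R$. It therefore vanishes for some $\rho$ in between, and the corresponding inversion centres the image of $\Sigma_-$ at the origin.

We may thus assume that this image is a ball with centre $0$ and radius $r<1$. A dilation by $r^{-1/2}$ gives the result with $T=-\frac12\log r$.
\end{proof}

We fix such an $M$ and put $p_-=M^{-1}(0)\in\Sigma_-$ and $p_+=M^{-1}(\infty)\in\Sigma_+$. On $\overline\B\setminus\{p_-,p_+\}$ define
\begin{equation}\label{eq:coord}
 t=\log\abs{M},\qquad \vartheta=\frac{M}{\abs{M}},\qquad J=\frac{\abs{M'}}{\abs{M}},
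\end{equation}
where $\abs{M'}$ is the linear stretching factor of $M$. Then $(t,\vartheta)$ identifies $\overline\B\setminus\{p_-,p_+\}$ with the cylinder $\R\times\overline{S_+}$, where $S_+$ is the open upper unit hemisphere. The part of $\partial\B$ outside the two caps corresponds to $(-T,T)\times\partial S_+$.

\subsection{Transformation of the DN map}

We collect the properties of the weight $J$, writing $\Delta_S$ for the Laplace--Beltrami operator on $S_+$.

\begin{proposition}\label{prop:list}
\begin{enumerate}
\item[(i)] The coordinates \eqref{eq:coord} are conformal with stretching factor $J$. In particular $dt\,d\vartheta=J^d\,dx$, and $\partial_\nu t=0$ on $\partial\B\setminus\{p_-,p_+\}$.
\item[(ii)] $J/\cosh t$ extends to a smooth positive function on $\overline\B$. In particular $J$ is bounded below by a positive constant.
\item[(iii)] If $u=J^\mu v(t,\vartheta)$, then $\Delta u=J^{\mu+2}(\partial_t^2+\Delta_S-\mu^2)v$.
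\end{enumerate}
\end{proposition}

\begin{proof}
For (i), $M$ has stretching factor $\abs{M'}$, and $y\mapsto(\log\abs{y},y/\abs{y})$ has stretching factor $1/\abs{y}$. The level sets of $t$ are orthogonal to the boundary of the cylinder.

For (ii), $M$ is an inversion centred at $p_+$ followed by a similarity. Hence, for some $c_0>0$,
\[
 e^t=c_0\frac{\abs{x-p_-}}{\abs{x-p_+}},\qquad J=\frac{\abs{p_+-p_-}}{\abs{x-p_-}\abs{x-p_+}},
\]
and so
\begin{equation}\label{eq:Jcosh}
 \frac{J}{\cosh t}=\frac{2c_0\abs{p_+-p_-}}{c_0^2\abs{x-p_-}^2+\abs{x-p_+}^2}.
\end{equation}

For (iii), put $U(y)=\abs{y}^{-\mu}v(\log\abs{y},y/\abs{y})$, so that $u=\abs{M'}^\mu\,U\circ M$. Kelvin's formula gives $\Delta u=\abs{M'}^{\mu+2}(\Delta U)\circ M$, and in polar coordinates $\Delta U=\abs{y}^{-\mu-2}(\partial_t^2+\Delta_S-\mu^2)v$.
\end{proof}

By (iii), potentials of the form $q=J^2g(t)$ allow separation of variables. If such a potential is bounded, then $g(t)=O(e^{-2\abs{t}})$ by (ii). For each $\kappa>0$ the equation
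\begin{equation}\label{eq:ode}
 \phi''=(\kappa^2+g)\phi\quad\text{on }\R
\end{equation}
then has unique \emph{Jost solutions} $\phi^\pm$ with $e^{\pm\kappa t}\phi^\pm(t)\to1$ as $t\to\pm\infty$; see e.g.\ \cite{DT}. A solution that is bounded as $t\to\pm\infty$ is a multiple of $\phi^\pm$, because any independent solution grows exponentially. With the notation $W(\phi,\psi)=\phi\psi'-\phi'\psi$, the \emph{Jost function} of $g$ is
\[
 \W_g(\kappa)=W(\phi^+,\phi^-),
\]
which does not depend on $t$.

Let $\{e_k\}_{k\geq1}$ be an orthonormal basis of $L^2(S_+)$ consisting of Dirichlet eigenfunctions, $-\Delta_Se_k=\lambda_ke_k$, and put $\kappa_k=(\lambda_k+\mu^2)^{1/2}>0$.

\begin{lemma}\label{lem:series}
Let $g_1,g_2\in C^\infty(\R)$ agree outside a compact subset of $(-T,T)$, and suppose that $q_j=J^2g_j(t)$ extends to an admissible potential on $\overline\B$ for $j=1,2$. If $f,h\in C^\infty(\partial\B)$ are supported in $\Sigma_-$ and $\Sigma_+$, respectively, then there are numbers $a_k$ and $b_k$ such that
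\begin{equation}\label{eq:series}
 \int_{\partial\B}h\,(\Lambda_{q_1}-\Lambda_{q_2})f\,dS=\sum_{k\geq1}a_kb_k\big(\W_{g_1}(\kappa_k)-\W_{g_2}(\kappa_k)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $u_1,u_2\in C^\infty(\overline\B)$ be as in \eqref{eq:aless}, and write $u_j=J^\mu v_j$. By Proposition~\ref{prop:list} the functions $v_j$ are bounded and satisfy
\[
 (\partial_t^2+\Delta_S-\mu^2-g_j)v_j=0\quad\text{in }\R\times S_+ .
\]
Denote by $\phi^\pm_{j,k}$ the Jost solutions for $g_j$ and $\kappa_k$, and put $v_{j,k}(t)=\int_{S_+}v_j(t,\vartheta)e_k(\vartheta)\,d\vartheta$.

Since $v_1=0$ on $(-T,\infty)\times\partial S_+$, the coefficient $v_{1,k}$ is a bounded solution of \eqref{eq:ode} on $(-T,\infty)$, with $g=g_1$ and $\kappa=\kappa_k$. Thus $v_{1,k}=a_k\phi^+_{1,k}$ there. In the same way $v_{2,k}=b_k\phi^-_{2,k}$ on $(-\infty,T)$. As $2+2\mu=d$, Parseval's identity and dominated convergence give
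\begin{align*}
 \int_\B(q_1-q_2)u_1u_2\,dx&=\int_{-T}^T(g_1-g_2)\int_{S_+}v_1v_2\,d\vartheta\,dt\\
 &=\sum_{k\geq1}a_kb_k\int_{-T}^T(g_1-g_2)\phi^+_{1,k}\phi^-_{2,k}\,dt .
\end{align*}
The last integrand is the derivative of $-W(\phi^+_{1,k},\phi^-_{2,k})$. Because $g_1=g_2$ for $\abs{t}\geq T$, we have $\phi^+_{1,k}=\phi^+_{2,k}$ for $t\geq T$ and $\phi^-_{2,k}=\phi^-_{1,k}$ for $t\leq -T$. The Wronskian therefore equals $\W_{g_2}(\kappa_k)$ at $t=T$ and $\W_{g_1}(\kappa_k)$ at $t=-T$. Now \eqref{eq:series} follows from \eqref{eq:aless}.
\end{proof}

\section{Non-uniqueness for disjoint caps in the unit ball}\label{sec:ball}

Lemma~\ref{lem:series} shows that a layer between the caps enters the data only through its Jost function. That function records neither the position nor the orientation of the layer.

\begin{proposition}\label{prop:jost}
Let $g\in C^\infty(\R)$ with $g(t)=O(e^{-2\abs{t}})$, and let $\tau\in\R$. Then $g(t)$, $g(t-\tau)$ and $g(-t)$ have the same Jost function.
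\end{proposition}

\begin{proof}
If $\phi^\pm$ are the Jost solutions for $g$, then those for $g(t-\tau)$ are $e^{\mp\kappa\tau}\phi^\pm(t-\tau)$, and the two constant factors cancel in the Wronskian. Those for $g(-t)$ are $\phi^\mp(-t)$. Here the reflection and the exchange of the two solutions each change the sign of the Wronskian.
\end{proof}

\begin{theorem}\label{thm:ball}
Let $d\geq2$, and let $\GD\subset\Sigma_-$ and $\GN\subset\Sigma_+$, where $\Sigma_-$ and $\Sigma_+$ are disjoint closed caps of $\partial\B$. Let $T$, $t$ and $J$ be as in Section~\ref{sec:mob}.
\begin{enumerate}
\item[(i)] Let $g\in C_c^\infty((-T,T))$ be non-negative and not identically zero. For $\tau$ in an interval around $0$, the functions
\[
 q_\tau=J^2g(t-\tau)
\]
are pairwise distinct admissible potentials that vanish near $\Sigma_-\cup\Sigma_+$ and have the same data.
\item[(ii)] Every neighbourhood of $1$ in $C^\infty(\overline\B)$ contains a one-parameter family of pairwise inequivalent conductivities that equal $1$ on $\partial\B$ and have the same data.
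\item[(iii)] Let $b\in C^\infty(\R)$ be positive, not even, and equal to $1$ outside a compact subset of $(-T,T)$. Then
\begin{equation}\label{eq:pair}
 \gamma_\pm=\Big(\frac{J}{\cosh t}\Big)^{d-2}b(\pm t)
\end{equation}
are inequivalent conductivities that coincide near $\Sigma_-\cup\Sigma_+$ and have the same data.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), choose $\tau_0>0$ such that the supports of $g(\cdot-\tau)$, $\abs{\tau}\leq\tau_0$, lie in a compact subset of $(-T,T)$. Each $q_\tau$ vanishes near the caps, and in particular near $p_\pm$, so it is smooth on $\overline\B$. It is admissible because it is non-negative. Distinct translates of $g$ are distinct functions. The data agree by Lemma~\ref{lem:series} and Proposition~\ref{prop:jost}.

For (ii), apply (i) to $\epsilon g$ with $\epsilon>0$, and let $w_\tau$ solve $(-\Delta+q_\tau)w_\tau=0$ with $w_\tau=1$ on $\partial\B$. By Schauder estimates $w_\tau\to1$ in $C^\infty(\overline\B)$ as $\epsilon\to0$, uniformly for $\abs{\tau}\leq\tau_0$. For small $\epsilon$ we therefore have $w_\tau>0$, and $\gamma_\tau=w_\tau^2$ is a conductivity in the given neighbourhood, with potential $q_\tau$. The claim follows from (i) and \eqref{eq:liouville}.

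For (iii), $\gamma_\pm$ is smooth and positive by Proposition~\ref{prop:list}(ii), since $b(\pm t)=1$ near the caps. Write
\[
 \gamma_\pm^{1/2}=J^\mu Y(\pm t),\qquad Y(t)=(\cosh t)^{-\mu}\,b(t)^{1/2}.
\]
By Proposition~\ref{prop:list}(iii) the corresponding admissible potentials are
\[
 q_\pm=J^2g(\pm t),\qquad g=Y''/Y-\mu^2 .
\]
Outside a compact subset of $(-T,T)$ we have $g(t)=-\mu(\mu+1)\cosh^{-2}t=g(-t)$. Lemma~\ref{lem:series} and Proposition~\ref{prop:jost} show that $q_+$ and $q_-$ have the same data, and by \eqref{eq:liouville} so do $\gamma_+$ and $\gamma_-$.

If $q_+=q_-$, then $Y(t)$ and $Y(-t)$ solve the same second order linear equation and agree for $t\geq T$. They are then identical, so $b$ is even, which was excluded.
\end{proof}

For the caps $\{\pm x_d\geq\varepsilon\}$ we can take $p_\pm=(0,\dots,0,\pm1)$ and $c_0=1$ in \eqref{eq:Jcosh}. Then
\[
 \tanh t=\frac{2x_d}{1+\abs{x}^2},\qquad \frac{J}{\cosh t}=\frac{2}{1+\abs{x}^2},\qquad \tanh T=\varepsilon,
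\]
and \eqref{eq:pair} becomes the example \eqref{eq:explicit}. In part (i), a layer slides from one cap towards the other along a group of M\"obius transformations of $\B$, and the data do not register the motion.

\begin{remark}
For $d\geq3$ a conductivity can be viewed as the metric $\gamma^{2/(d-2)}\abs{dx}^2$, and \cite{DKN2} also allows changes by diffeomorphisms that fix $\GD\cup\GN$ pointwise. This does not account for our examples. A diffeomorphism relating two metrics conformal to the Euclidean one is a M\"obius transformation by Liouville's theorem. If it preserves $\B$ and fixes an open subset of $\partial\B$, it is the identity.
\end{remark}

\begin{remark}
The problem linearized at $q=0$ is not injective either. For $g_1=g_2=0$ the Jost solutions are $e^{\mp\kappa t}$, with product $1$. The expansion in the proof of Lemma~\ref{lem:series} therefore gives $\int_\B J^2g(t)u_1u_2\,dx=0$ whenever $g\in C_c^\infty((-T,T))$ has integral zero and $u_1,u_2$ are harmonic with smooth traces supported in $\Sigma_-$ and $\Sigma_+$. For $\GD=\GN$ the linearized problem is injective \cite{DKSU}.
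\end{remark}

\section{Non-uniqueness for every potential in the plane}\label{sec:plane}

For $d=2$, examples like those above could also be obtained from a rectangle by a conformal map. In this section we prove that in the plane the special form of the potential is unnecessary. For any potential we find directions in which the data do not change to first order, and then we integrate these directions.

Let $\Omega\subset\R^2$ be a bounded smooth domain, not necessarily simply connected. We call $\GD$ and $\GN$ \emph{separated} if they are contained in disjoint closed arcs $A_D$ and $A_N$ of one component of $\partial\Omega$. The rest of that component consists of two open arcs $G_1$ and $G_2$, the \emph{gaps}, and the cyclic order is $G_1,A_D,G_2,A_N$. We write $\{a,b\}=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$.

\begin{lemma}\label{lem:four}
Let $q\in C^\infty(\overline\Omega)$, and let $\omega_1,u,\omega_2,v\in C^\infty(\overline\Omega)$ solve $(-\Delta+q)\,\cdot=0$, with traces supported in $G_1$, $A_D$, $G_2$ and $A_N$, respectively. Then
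\[
 \int_\Omega\{\omega_1,\omega_2\}\,uv\,dx=0 .
\]
\end{lemma}

\begin{proof}
For two of these solutions $a$ and $b$, put $\alpha_{a,b}=a\,db-b\,da$. With $*$ denoting the Hodge star,
\[
 d{*}\alpha_{a,b}=(a\Delta b-b\Delta a)\,dx=0 .
\]
The restriction of $*\alpha_{a,b}$ to $\partial\Omega$ is $(a\partial_\nu b-b\partial_\nu a)\,dS$, which vanishes wherever both traces do. Its integral is therefore zero over each boundary component not containing $A_D$, and by Stokes' theorem also over the remaining one. Since $\Omega$ is planar, it follows that $*\alpha_{a,b}=dF_{a,b}$ for some $F_{a,b}\in C^\infty(\overline\Omega)$.

Suppose now that the traces of $a,b$ are supported in an arc $L$, and those of $a',b'$ in an arc $L'$ disjoint from $L$. Then $F_{a,b}$ is constant on $L'$. The form $*\alpha_{a',b'}$ vanishes along $\partial\Omega\setminus L'$ and has integral zero over $\partial\Omega$. As $\alpha\wedge\alpha'={*\alpha}\wedge{*\alpha'}$ for one-forms in the plane,
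\begin{equation}\label{eq:wedge}
 \int_\Omega\alpha_{a,b}\wedge\alpha_{a',b'}=\int_\Omega dF_{a,b}\wedge{*\alpha_{a',b'}}=\int_{L'}F_{a,b}\,{*\alpha_{a',b'}}=0 .
\end{equation}

By the cyclic order, $G_1\cup A_D$ and $G_2\cup A_N$ are disjoint arcs, and so are $G_1\cup A_N$ and $G_2\cup A_D$. Hence \eqref{eq:wedge} applies to both terms on the left of the following identity:
\begin{align*}
 \alpha_{\omega_1,u}\wedge\alpha_{\omega_2,v}+\alpha_{\omega_1,v}\wedge\alpha_{\omega_2,u}
 &=2uv\,d\omega_1\wedge d\omega_2-\omega_1\,d(uv)\wedge d\omega_2-\omega_2\,d\omega_1\wedge d(uv)\\
 &=4uv\,d\omega_1\wedge d\omega_2-d\big(uv\,\alpha_{\omega_1,\omega_2}\big).
\end{align*}
The last term integrates to zero because $uv=0$ on $\partial\Omega$. This proves the lemma.
\end{proof}

The direction $\{\omega_1,\omega_2\}$ is one derivative smoother than $q$. It thus defines an ordinary differential equation in a H\"older space, and the ill-posedness of the inverse problem plays no role in solving it.

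\begin{theorem}\label{thm:plane}
Let $\Omega\subset\R^2$ be a bounded smooth domain, and let $\GD$ and $\GN$ be separated. Let $q$ be any admissible potential, and let $z_1,\dots,z_m\in\Omega$ be distinct points. Then there are a neighbourhood $V$ of $0$ in $\R^m$ and a continuous map $V\ni s\mapsto q_s\in C^\infty(\overline\Omega)$ with $q_0=q$ such that
\begin{enumerate}
\item[(i)] each $q_s$ is admissible and has the same data as $q$;
\item[(ii)] $q_s=q$ on $\GD\cup\GN$;
\item[(iii)] $q_s(z_i)=q(z_i)+s_i$ for $i=1,\dots,m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $0<\delta<1$, and let $\mathcal U$ be the open set of those $p\in C^{\delta}(\overline\Omega)$ for which $0$ is not a Dirichlet eigenvalue of $-\Delta+p$. For $p\in\mathcal U$ and $\varphi\in C^\infty(\partial\Omega)$, let $S_p\varphi$ be the solution of $(-\Delta+p)\omega=0$ with trace $\varphi$. The operator $\omega\mapsto((-\Delta+p)\omega,\omega|_{\partial\Omega})$ is an isomorphism from $C^{2,\delta}(\overline\Omega)$ onto $C^\delta(\overline\Omega)\times C^{2,\delta}(\partial\Omega)$, and it is affine in $p$. Hence $p\mapsto S_p\varphi$ is a smooth map from $\mathcal U$ to $C^{2,\delta}(\overline\Omega)$. For the same reason it is smooth from $\mathcal U\cap C^{k,\delta}(\overline\Omega)$ to $C^{k+2,\delta}(\overline\Omega)$ for every $k$.

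By Lemma~\ref{lem:runge} there are $\psi_1,\dots,\psi_m\in C_c^\infty(G_1)$ and $\varphi\in C_c^\infty(G_2)$ with
\begin{equation}\label{eq:grad}
 \nabla(S_q\psi_j)(z_i)=(\delta_{ij},0),\qquad \nabla(S_q\varphi)(z_i)=(0,1),\qquad i,j=1,\dots,m,
\end{equation}
where $\delta_{ij}$ is the Kronecker symbol. For $\sigma\in\R^m$ consider the initial value problem
\begin{equation}\label{eq:flow}
 \frac{dp}{d\tau}=X(p,\sigma):=\sum_{j=1}^m\sigma_j\{S_p\psi_j,S_p\varphi\},\qquad p(0)=q .
\end{equation}
The map $X\colon\mathcal U\times\R^m\to C^\delta(\overline\Omega)$ is smooth, and $X(p,0)=0$. For small $\sigma$, problem \eqref{eq:flow} therefore has a solution $p(\tau,\sigma)\in\mathcal U$ on $0\leq\tau\leq1$, which depends smoothly on $(\tau,\sigma)$ and satisfies $p(\tau,0)=q$.

This solution is smooth in space. Indeed, if $p$ is continuous in $(\tau,\sigma)$ with values in $C^{k,\delta}(\overline\Omega)$, then $X(p,\sigma)$ is continuous with values in $C^{k+1,\delta}(\overline\Omega)$. So is
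\[
 p(\tau,\sigma)=q+\int_0^\tau X(p(\tau',\sigma),\sigma)\,d\tau'.
\]
By induction $p$ is continuous with values in $C^\infty(\overline\Omega)$.

Let $f\in C_c^\infty(\GD)$ and $h\in C_c^\infty(\GN)$. Taking difference quotients in \eqref{eq:aless} and using Lemma~\ref{lem:four} with the potential $p=p(\tau,\sigma)$, we obtain
\[
 \frac{d}{d\tau}\int_{\partial\Omega}h\,\Lambda_pf\,dS=\sum_{j=1}^m\sigma_j\int_\Omega\{S_p\psi_j,S_p\varphi\}\,(S_pf)(S_ph)\,dx=0 .
\]
Thus $p(1,\sigma)$ has the same data as $q$. On $\GD\cup\GN$ the functions $S_p\psi_j$ and $S_p\varphi$ vanish, so their gradients are parallel and $X(p,\sigma)=0$. Hence $p(1,\sigma)=q$ there.

Finally, we differentiate \eqref{eq:flow} with respect to $\sigma_j$ at $\sigma=0$. Since $X(\cdot,0)=0$, this gives $\partial_{\sigma_j}p(1,0)=\{S_q\psi_j,S_q\varphi\}$. By \eqref{eq:grad}, the differential at $0$ of the map
\[
 \sigma\mapsto\big(p(1,\sigma)(z_i)-q(z_i)\big)_{i=1}^m
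\]
is the identity. Let $s\mapsto\sigma(s)$ be its local inverse. Then $q_s=p(1,\sigma(s))$ has all the stated properties.
\end{proof}

In particular, the data do not determine the value of the potential at a single interior point, even among smooth potentials arbitrarily close to the true one. For conductivities we obtain the following.

\begin{corollary}\label{cor:cond}
Let $\Omega$, $\GD$ and $\GN$ be as in Theorem~\ref{thm:plane}. For every conductivity $\gamma$ and every $m\geq1$ there is a continuous $m$-parameter family of pairwise inequivalent conductivities $\gamma_s$, with $\gamma_0=\gamma$, that agree with $\gamma$ on all of $\partial\Omega$ and have the same data as $\gamma$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:plane} to $q=\Delta w/w$, where $w=\gamma^{1/2}$, and put $w_s=S_{q_s}(w|_{\partial\Omega})$. Then $w_s\to w$ uniformly as $s\to0$, so $w_s>0$ for small $s$. The conductivities $\gamma_s=w_s^2$ have the distinct potentials $q_s$, and their data agree by \eqref{eq:liouville}.
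\end{proof}

To show that separation is the exact obstruction, we use the following result of Imanuvilov, Uhlmann and Yamamoto, stated here for smooth admissible potentials.

\begin{theorem}[\cite{IUY11}]\label{thm:iuy}
Let $\Omega\subset\R^2$ be a bounded, smooth and simply connected domain. Let $I_1,I_2,I_3,I_4$ be open arcs of $\partial\Omega$ with disjoint closures, in this cyclic order. If two admissible potentials have the same data for $\GD=I_1\cup I_3$ and $\GN=I_2\cup I_4$, then they are equal.
\end{theorem}

We say that $\GD$ and $\GN$ \emph{interlace} if there are four boundary points which, in cyclic order, belong alternately to $\GD$ and $\GN$.

\begin{corollary}\label{cor:dichotomy}
Let $\Omega\subset\R^2$ be a bounded, smooth and simply connected domain, and let $\GD,\GN\subset\partial\Omega$ be non-empty open sets with disjoint closures. If they interlace, every admissible potential is determined by its data. If they do not, no admissible potential is determined by its data.
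\end{corollary}

\begin{proof}
In the first case we restrict the data to small arcs around the four points and apply Theorem~\ref{thm:iuy}.

In the second case there are no four alternating points of $\overline{\GD}$ and $\overline{\GN}$ either, since they could be moved slightly into $\GD$ and $\GN$. Hence $\overline{\GN}$ lies in a single component $O$ of $\partial\Omega\setminus\overline{\GD}$. Take $A_D=\partial\Omega\setminus O$, and let $A_N\subset O$ be a closed arc containing $\overline{\GN}$. This shows that the sets are separated, and Theorem~\ref{thm:plane} applies.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have shown that uniqueness fails in the Calder\'on problem with data on disjoint sets, for smooth isotropic coefficients and beyond the known gauge. In every dimension it fails in the unit ball for every pair of disjoint closed caps. In simply connected planar domains it fails at every potential, unless the two sets interlace.

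In all our examples the difference of the potentials reaches the unused part of the boundary and cuts $\GD$ off from $\GN$. There is a reason for this. Suppose that $q_1$ and $q_2$ have the same data and agree on a connected, relatively open set $U\subset\overline\Omega$ that meets both $\GD$ and $\GN$. By unique continuation from $\GN$, the two solutions with a common trace $f\in C_c^\infty(\GD)$ coincide in $U$. The local DN maps on $U\cap\GD$ are then equal, and the uniqueness theorems for a single patch apply.

Some questions are not settled here. For $d\geq3$ the construction uses the M\"obius symmetry of the ball. We do not know whether counterexamples exist in every smooth domain, or whether the potential $q=0$ in the ball is determined by its data. In the plane we have not treated disjoint sets whose closures touch, nor sets on different boundary components.

\appendix

\section{A Runge property for gradients}\label{app:runge}

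The following is a standard consequence of unique continuation. We include the short proof, using the notation of Section~\ref{sec:plane}.

\begin{lemma}\label{lem:runge}
Let $q$ be admissible, let $G\subset\partial\Omega$ be open and non-empty, and let $z_1,\dots,z_m\in\Omega$ be distinct. Then the map
\[
 C_c^\infty(G)\to(\R^2)^m,\qquad \varphi\mapsto\big(\nabla(S_q\varphi)(z_i)\big)_{i=1}^m
\]
is surjective.
\end{lemma}

\begin{proof}
Let $(c_1,\dots,c_m)\in(\R^2)^m$ be orthogonal to the range. Let $Z$ be the distributional solution of
\[
 (-\Delta+q)Z=\sum_{i=1}^mc_i\cdot\nabla\delta_{z_i}\quad\text{in }\Omega,\qquad Z|_{\partial\Omega}=0,
\]
which is smooth on $\overline\Omega\setminus\{z_1,\dots,z_m\}$. Green's formula gives
\[
 \int_{\partial\Omega}\varphi\,\partial_\nu Z\,dS=\sum_{i=1}^mc_i\cdot\nabla(S_q\varphi)(z_i)=0,\qquad\varphi\in C_c^\infty(G).
\]
So $Z$ has zero Cauchy data on $G$, and by unique continuation it vanishes on the connected set $\Omega\setminus\{z_1,\dots,z_m\}$. Thus $Z$ is a finite linear combination of the $\delta_{z_i}$ and their derivatives. If it were non-zero, $(-\Delta+q)Z$ would have order at least two. Hence $Z=0$, and all $c_i$ vanish.
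\end{proof}

\section{Non-uniqueness for the Neumann-to-Dirichlet map}\label{app:nd}

In practice one often injects a current on one set, leaves the rest of the boundary insulated, and measures voltage differences on the other set. For $f\in C^\infty(\partial\B)$ with mean zero, the ND map is $\mathcal R(\gamma)f=u|_{\partial\B}$, where $\nabla\cdot(\gamma\nabla u)=0$ and $\gamma\partial_\nu u=f$. It is defined up to an additive constant. The pair \eqref{eq:pair} is a counterexample for these measurements as well.

\begin{theorem}\label{thm:nd}
Let $\gamma_\pm$ be as in Theorem~\ref{thm:ball}(iii), and let $f\in C^\infty(\partial\B)$ have mean zero and support in $\Sigma_-$. Then $\mathcal R(\gamma_+)f-\mathcal R(\gamma_-)f$ is constant on $\Sigma_+$.
\end{theorem}

\begin{proof}
We use the indices $1,2$ in place of $+,-$. Put $Y_1(t)=Y(t)$, $Y_2(t)=Y(-t)$ and $w_j=\gamma_j^{1/2}=J^\mu Y_j(t)$, and let $q_j=J^2g_j(t)$ be the corresponding potentials. Let $h\in C^\infty(\partial\B)$ have mean zero and support in $\Sigma_+$. Let $u_1$ and $u_2$ solve the Neumann problems for $(\gamma_1,f)$ and $(\gamma_2,h)$. Since $\mathcal R(\gamma_2)$ is symmetric, it suffices to prove that $\int_{\partial\B}(fu_2-hu_1)\,dS=0$.

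The functions $U_j=w_ju_j$ satisfy $(-\Delta+q_j)U_j=0$, and on $\partial\B$
\[
 \partial_\nu U_1=\frac{f}{w_1}+U_1\,\partial_\nu\log w_1,\qquad \partial_\nu U_2=\frac{h}{w_2}+U_2\,\partial_\nu\log w_2 .
\]
The quotient $w_1/w_2$ equals $1$ near the caps. It is a function of $t$, so its normal derivative vanishes by Proposition~\ref{prop:list}(i). Green's formula therefore gives
\begin{equation}\label{eq:ndgreen}
 \int_{\partial\B}(fu_2-hu_1)\,dS=\int_\B(q_1-q_2)U_1U_2\,dx .
\end{equation}

Write $U_j=J^\mu v_j$, so that $v_j=Y_ju_j$. Then $v_1$ satisfies a homogeneous Neumann condition on $(-T,\infty)\times\partial S_+$, and $v_2$ does so on $(-\infty,T)\times\partial S_+$. We expand both in the Neumann eigenfunctions of $S_+$. Each non-constant eigenfunction has $\kappa>0$. Exactly as in Lemma~\ref{lem:series}, it contributes to the right-hand side of \eqref{eq:ndgreen} a multiple of $\W_{g_1}(\kappa)-\W_{g_2}(\kappa)$, which is zero by Proposition~\ref{prop:jost}.

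For the constant eigenfunction, let $\bar u(t)$ be the mean of $u_1(t,\cdot)$ over $S_+$. On $(-T,\infty)$ both $Y_1$ and $Y_1\bar u$ solve $\phi''=(\mu^2+g_1)\phi$, so their Wronskian $Y_1^2\bar u'$ is constant. As $Y_1$ and $\bar u$ are bounded, this constant is zero. After subtracting a constant from $u_1$, which does not change the left-hand side of \eqref{eq:ndgreen}, we have $\bar u=0$ on $(-T,\infty)$. The constant eigenfunction then contributes nothing either, and both sides of \eqref{eq:ndgreen} vanish.
\end{proof}

\end{document}
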